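\documentclass{appolb}
\usepackage{amsmath}
\usepackage{slashed}
\usepackage{cite}
\newcommand{\as}{\alpha_{\rm s}}
\newcommand{\F}{{\cal F}}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\nb}{\bar n}
\newcommand{\Li}{{\rm Li}}

\begin{document}
\title{The magnetic form factor of massive quarks\\ and its high-energy resummation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We resum the high-energy logarithms of the magnetic heavy-quark form factor $\F_2$,
which is power suppressed and lies outside the known exponentiation of $\F_1$.
The ratio $\F_2/\F_1$ factorizes and contains one logarithm per loop.
We sum its leading logarithms to all orders with full color dependence, and in closed form at large $N_c$.
The result reproduces the known three-loop coefficients and predicts the four-loop one.
For $SU(3)$ we prove two-sided bounds on the resummed series.
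They imply that, at this accuracy, $Q^2\F_2/\F_1$ saturates at $4m^2$.
\end{abstract}

%
%
\section{Introduction}
\label{sec:introduction}

The coupling of a photon of virtuality $Q^2$ to a quark of mass $m$ is described by two form factors,
$\F_1$ and $\F_2$.
They are the standard test case for mass logarithms in Quantum Chromodynamics (QCD).
The review~\cite{Moch} covers their two-loop corrections~\cite{Bernreuther,Gluza}
and the exponentiation of $\F_1$ for $Q^2\gg m^2$~\cite{MitovMoch,BecherMelnikov}.
That exponentiation says nothing about $\F_2$, which is of order $m^2/Q^2$.

Both form factors have since been computed at three loops~\cite{Henn,Lee,Fael},
and their high-energy expansions are now known analytically~\cite{Bluemlein}.
Beyond three loops there are renormalization-group predictions at leading power~\cite{Ahmed}
and all-order results in the large-$\beta_0$ limit~\cite{Grozin}.
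At subleading power, the double logarithms from soft-quark exchange have been resummed
for $\F_1$ and for other amplitudes~\cite{Penin,Bell}.
Closest to the present work is the factorization of the QED form factors into subleading jet functions,
which has been tested through two loops~\cite{Laenen,Bijleveld}.
To our knowledge, the single logarithms of $\F_2$ have not been resummed.

This paper supplies that resummation.
With $L=\ln(Q^2/m^2)$, we show that $\F_2/\F_1$ is free of double logarithms to all orders,
and we sum all its terms $\as^nL^n$.
The result is Eq.~(\ref{eq:main}).
Its consequences are the large-$N_c$ formula~(\ref{eq:planar}),
the four-loop prediction~(\ref{eq:r4}) and the bounds~(\ref{eq:su3}).

%
%
\section{QCD radiative corrections}
\label{sec:corrections}

For on-shell quarks of momenta $k$ and $k'$, pole mass $m$ and $Q^2=-(k'-k)^2>0$,
the vector current has the matrix element
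\begin{equation}
\langle k'|J_\mu|k\rangle=
\bar u(k')\Big[\gamma_\mu(\F_1+\F_2)-\frac{(k+k')_\mu}{2m}\,\F_2\Big]u(k)\,.
\end{equation}
We use the Sachs combinations and their ratio,
\begin{equation}
G_M=\F_1+\F_2\,,\qquad G_E=\F_1-\frac{Q^2}{4m^2}\,\F_2\,,\qquad R=\frac{G_E}{G_M}\,.
\end{equation}
Then $\F_2/\F_1=(1-R)/(R+Q^2/4m^2)$, and up to power corrections
\begin{equation}
\label{eq:rho}
\F_2=\frac{m^2}{Q^2}\,\rho\,\F_1\,,\qquad
\rho=4(1-R)=\sum_{n\ge1}a_s^n(m^2)\,\rho^{(n)}\,,
\end{equation}
where $a_s=\as/(4\pi)$.
The infrared poles of $\F_1$ and $\F_2$ form a common factor, so $\rho$ is finite.
Throughout, the expansion in $m^2/Q^2$ is made before any logarithms are summed.

Let $n_f=n_l+n_h$ count the massless quarks and the heavy one ($n_h=1$), and set
\begin{equation}
\beta_0=\tfrac{11}{3}C_A-\tfrac43T_Fn_f\,,\qquad d=C_A-2C_F\,.
\end{equation}
For $SU(N_c)$ one has $d=1/N_c$.
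The known two-loop expressions~\cite{Bernreuther,Gluza,Lee} give $\rho^{(1)}=4C_FL$ and
\begin{eqnarray}
\label{eq:rho2}
\rho^{(2)}&=&\Big(-14C_F^2+\tfrac23C_FC_A+\tfrac83C_FT_Fn_f\Big)L^2
\\
&&+\Big((32\zeta_2-14)C_F^2+\tfrac{346}{9}C_FC_A-\tfrac{200}{9}C_FT_Fn_f\Big)L+{\cal O}(L^0)\,.
\nonumber
\end{eqnarray}
These data and their three-loop analogs will serve only as checks of the resummation.

%
%
\section{Factorization}
\label{sec:factorization}

We work in the Breit frame, with the quark coming in along $n=(1,0,0,1)$ and leaving along $\nb=(1,0,0,-1)$.
The transverse components of $J_\mu$ measure $QG_M$, and the time component measures $2mG_E$.
The amplitude containing $G_E$ is therefore suppressed by only one power of $\lambda=m/Q$.
Up to power corrections, the ratio factorizes as
\begin{equation}
\label{eq:fact}
R=c_m\Big(\frac{Q^2}{\mu^2}\Big)\,\frac{\overline m(\mu)}{m}
+\int_0^1\!dx\;c\Big(x,\frac{Q^2}{\mu^2}\Big)\,\phi\Big(x,\frac{m^2}{\mu^2}\Big)\,.
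\end{equation}
Here $\overline m$ is the $\overline{\rm MS}$ mass, $c_m$ and $c$ are hard coefficients,
and $\phi$ is a ratio of collinear matrix elements.
We derive Eq.~(\ref{eq:fact}) by the power counting of soft-collinear effective theory~\cite{SCET},
which also underlies the leading-power formula~\cite{BecherMelnikov}.
The building blocks are the gauge-invariant collinear quark fields $\chi$
and transverse gluon fields ${\cal A}$, which include the coupling.

Consider first the hard subgraph, which carries the Lorentz index of the current.
It conserves chirality unless it comes with an explicit factor of the mass.
At leading power it has one collinear field in each direction.
The quark vertex $\bar\chi_{\nb}\gamma^\mu\chi_n$ is purely transverse,
because $\slashed n\chi_n=\slashed\nb\chi_{\nb}=0$.
The two-gluon vertex vanishes by charge conjugation.
Hence $J^0$ has no hard vertex at leading power.
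In particular, power-suppressed interactions attached to the leading vertex cannot contribute to $G_E$,
although they produce the soft-quark double logarithms in $\F_1$.
A vertex for $J^0$ must contain a mass, a third field, or the total transverse momentum of one direction.
The last of these is zero in our frame.

Consider next soft momenta of order $m$.
They combine with collinear momenta into lines of virtuality $mQ$,
on which transverse momenta and gluon fields count as $\lambda^{1/2}$~\cite{SCET}.
In this counting, every vertex for $J^0$ costs at least $\lambda^{1/2}$, and so does every non-eikonal soft interaction.
At order $\lambda$ there is thus room for at most one such interaction,
either on a jet line or at the hard vertex.
It supplies a single soft quark field, or a soft gluon field with a single open transverse index.
In the presence of Wilson lines along $n$ and $\nb$, the vacuum expectation value of either one vanishes,
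by fermion number or by rotational invariance about the collision axis.
Vertices with the wrong quark number in the two directions, such as the three-gluon vertex,
need two soft-quark interactions and also drop out.

Only the eikonal coupling to the total color of each direction remains.
It gives the same soft factor as in $G_M$, including the heavy-quark loops of Ref.~\cite{BecherMelnikov}.
Modes of virtuality below $m^2$ (see Ref.~\cite{Schnubel}) also couple to the total color
and are common to $G_E$ and $G_M$.
The current is therefore represented by $J_\perp^\mu=C\,\bar\chi_{\nb}\gamma^\mu_\perp\chi_n$ and
\begin{equation}
\label{eq:J0}
J^0=\frac{2C}{Q}\Big\{c_m\,\overline m\,\bar\chi_{\nb}\chi_n
+\int_0^1\!dx\,c(x)\Big[\bar\chi_{\nb}\,(\slashed{\cal A}\chi_n)_x+\mbox{mirror term}\Big]\Big\}\,.
\end{equation}
The gluon carries the momentum fraction $x$ and the quark carries $\xb=1-x$.
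In the mirror term the gluon moves along $\nb$, and by symmetry it contributes equally.
The mass and quark-gluon structures correspond to the ${\cal O}(\lambda)$ terms found for QED in Ref.~\cite{Laenen}.
The endpoints $x\to0,1$ are the soft regions just shown to be suppressed, so the convolution converges.

Eq.~(\ref{eq:fact}) now follows with the definition
\begin{equation}
\label{eq:phidef}
m\,\phi(x)\,\langle0|\chi_n|k\rangle=2\,\langle0|(\slashed{\cal A}\chi_n)_x|k\rangle\,.
\end{equation}
The coefficient $C$, the soft factor and the leading-power jet functions cancel in $R$.
The rapidity divergences caused by heavy-quark loops cancel in $\phi$,
since the same soft factor compensates them in both matrix elements of Eq.~(\ref{eq:phidef}).
Thus $\phi$ is boost invariant and independent of $Q$, while $c$ and $c_m$ are independent of $m$.
The anomalous dimensions in Eq.~(\ref{eq:fact}) can then depend on neither scale.
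It follows that $\rho^{(n)}$ is a polynomial in $L$ of degree at most $n$.

It remains to find the lowest-order values.
Take the gauge $\nb\cdot A=0$, and let $\slashed\Pi=\gamma^i\Pi^i$, $i=1,2$, with $\Pi^i$ the covariant transverse momentum.
Its gluon part is $\slashed{\cal A}$.
The Dirac equation determines the small spinor component $\eta_n$ and the evolution of $\chi_n$,
\begin{equation}
\label{eq:eom}
\eta_n=\frac{\slashed\nb}{2}\frac{1}{i\nb\cdot\partial}(m+\slashed\Pi)\chi_n\,,\quad
in\cdot D\,\chi_n=(m-\slashed\Pi)\frac{1}{i\nb\cdot\partial}(m+\slashed\Pi)\chi_n\,.
\end{equation}
The first equation contributes $(\nb^\mu/Q)\,\bar\chi_{\nb}(m+\slashed{\cal A})\chi_n$ to the current.
The outgoing leg adds the same expression with $n^\mu$ in place of $\nb^\mu$.
Its mass term comes from its own small component.
Its gluon term comes from hard emission and is fixed by current conservation.
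Hence $c_m=c(x)=1$ at tree level.

We compute $\phi$ at one loop in light-front perturbation theory.
By the second equation in~(\ref{eq:eom}), the mass-dependent emission vertex is
$m\slashed{\cal A}\,(1/\xb-1)$.
The other terms of the vertex are odd in the transverse loop momentum $p$ and integrate to zero.
The energy denominator is $-(p^2+x^2m^2)/(x\xb)$,
and the polarization sum gives $\gamma^i\gamma^i=-(2-2\epsilon)$.
Therefore
\begin{equation}
\label{eq:phi1}
\phi(x)=2g^2C_F\!\int\!\frac{d^{2-2\epsilon}p}{2x\,(2\pi)^{3-2\epsilon}}\,
\frac{(2-2\epsilon)\,x^2}{p^2+x^2m^2}
\;\to\;4a_sC_F\,x\Big(\ln\frac{\mu^2}{x^2m^2}-1\Big),
\end{equation}
where the arrow denotes $\overline{\rm MS}$ subtraction.

%
%
\section{Exponentiation}
\label{sec:exponentiation}

The leading logarithms follow from the one-loop evolution of $\overline m$ and $\phi$.
For a fixed test function $f$ it reads
\begin{eqnarray}
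\label{eq:rge}
\frac{d\,\overline m}{d\ln\mu^2}&=&-3C_F\,a_s\,\overline m\,,
\\
\frac{d}{d\ln\mu^2}\int_0^1\!dx\,f\phi&=&-a_s\int_0^1\!dx\,(Hf)\,\phi
+4C_F\,a_s\,\frac{\overline m}{m}\int_0^1\!dx\,xf\,.
\nonumber
\end{eqnarray}
The last term is the mixing with the mass operator, read off from Eq.~(\ref{eq:phi1}).

The kernel $H$ is mass independent, and we take it from the literature~\cite{BGSW,VMS}.
Evolution equations of this type were used earlier for heavy-to-light currents~\cite{Hill}.
The part $2C_F\ln(Q^2/\mu^2)-3C_F$ of the kernel is shared with the leading-power current
and cancels in Eq.~(\ref{eq:phidef}).
What is left is the local term $C_A\ln x-d\ln\xb$ from the Wilson line of the opposite direction,
plus the twist-three kernel for a quark and a gluon of opposite helicities~\cite{BFLK,BKM}.
The eigenfunctions of the latter are $x$ times the polynomials of degree $j$ that are orthogonal with weight $x^2\xb$.
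Its eigenvalues are
\begin{equation}
C_A\big[\psi(j+1)+\psi(j+4)-2\psi(1)\big]-\frac{2d\,(-1)^j}{(j+1)(j+2)(j+3)}\,.
\end{equation}
In terms of integral operators,
\begin{eqnarray}
\label{eq:H}
H&=&C_A\,A-d\,B\,,
\\
(Af)(x)&=&f(x)\ln x+\int_0^1\!dy\,\Big[\frac{f(x)}{|x-y|}-W_A(x,y)f(y)\Big]\,,
\nonumber\\
(Bf)(x)&=&f(x)\ln\xb+\int_0^1\!dy\;W_B(x,y)f(y)\,,
\nonumber
\end{eqnarray}
with
\begin{eqnarray}
\label{eq:W}
W_A&=&\theta(x-y)\,\frac yx\Big[\frac1{x-y}+1+x\Big]
+\theta(y-x)\,\frac{x\yb}{y\xb}\Big[\frac1{y-x}+1+y\Big]\,,
\nonumber\\
W_B&=&\frac{x^2y^2-\theta(x+y-1)\,(x+y-1)^2}{x\,\xb\,y}\,.
\end{eqnarray}
The functions $\xb W_A$ and $\xb W_B$ are symmetric in $x$ and $y$.
Hence $H$ is symmetric in the scalar product
\begin{equation}
\langle f,g\rangle=2\int_0^1\!dx\,\xb\,f(x)\,g(x)\,.
\end{equation}
Moreover, $H$ preserves the class of smooth functions with at most logarithmic endpoint singularities.
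All convolutions below therefore converge, as anticipated in Sec.~\ref{sec:factorization}.

We now set $\mu=Q$ in Eq.~(\ref{eq:fact}), where $c_m=c=1$ to our accuracy.
We evolve from $\mu=m$, where $\overline m=m$ and $\phi=0$ to the same accuracy.
The evolution variable is
\begin{equation}
\label{eq:t}
t=\int_{m^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,a_s(\mu^2)
=\frac1{\beta_0}\ln\frac{\as(m^2)}{\as(Q^2)}
=\frac{\ln\big(1+\beta_0\,a_s(m^2)L\big)}{\beta_0}\,.
\end{equation}
The mass decays as $e^{-3C_Ft}$ and acts as a source for $\phi$ in Eq.~(\ref{eq:rge}).
Writing $u=x/\xb$, so that $\langle u,f\rangle=2\int dx\,xf$, the solution is
\begin{equation}
\label{eq:main}
R=e^{-3C_Ft}+2C_F\int_0^t\!ds\;e^{-3C_F(t-s)}\,M(s)\,,\qquad
M(s)=\langle u,e^{-sH}1\rangle\,.
\end{equation}
Together with Eq.~(\ref{eq:rho}) and the exponentiation of $\F_1$~\cite{MitovMoch},
this is the resummed magnetic form factor.

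The kernel acts simply on both functions in $M$.
Define $\ell=-\ln\xb$ and $w=\ell/x$.
Inserting $f=1$ in Eq.~(\ref{eq:H}) and splitting the integral for $A$ at $y=x$ gives
\begin{eqnarray}
\label{eq:A1}
A1&=&\ln x+\Big[1-\frac{x(1+x)}2\Big]+\Big[\frac{x(1+x)}2-\ln x\Big]=1\,,
\nonumber\\
B1&=&-\ell+(1-\xb w)=1-w\,.
\end{eqnarray}
For $f=u$ the integrals in $A$ and $B$ equal $u\ell$ and $-u\ln x$, respectively,
so $Au=-Bu=u\ln u$.
We arrive at
\begin{equation}
\label{eq:ident}
H1=V\equiv2C_F+d\,w\,,\qquad Hu=(C_A+d)\,u\ln u\,.
\end{equation}

At large $N_c$ the term with $d$ drops out and the constant is an eigenfunction of $H$.
This is the analog of the Ali--Braun--Hiller simplification for the structure function $g_2$~\cite{ABH}.
Then $M=e^{-N_cs}$, and Eq.~(\ref{eq:main}) becomes
\begin{equation}
\label{eq:planar}
\frac{Q^2\,\F_2}{4m^2\,\F_1}
=1-2\left(\frac{\as(Q^2)}{\as(m^2)}\right)^{N_c/\beta_0}
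+\left(\frac{\as(Q^2)}{\as(m^2)}\right)^{3N_c/(2\beta_0)} .
\end{equation}

%
%
\section{Higher orders}
\label{sec:higherorders}

For general color factors we expand $R=\sum_n(-t)^nR_n/n!$.
Eq.~(\ref{eq:main}) implies $dR/dt=-3C_FR+2C_FM$, that is,
\begin{equation}
\label{eq:rec}
R_0=1\,,\qquad R_{n+1}=3C_FR_n-2C_FM_n\,,\qquad M_n=\langle u,H^n1\rangle\,.
\end{equation}
Here $M_0=1$, and Eq.~(\ref{eq:ident}) gives $M_{n+1}=(C_A+d)\langle u\ln u,H^n1\rangle$.

Through four loops the only further input is $Hw$.
After partial fractioning, the non-elementary integrals in $Aw$ are
\begin{eqnarray}
&&\int_0^x\!dy\,\frac{\ln(\yb/\xb)}{x-y}=\Li_2(x)+\frac{\ell^2}2\,,\qquad
\int_x^1\!dy\,\frac{\ln(\yb/\xb)}{y-x}=-\zeta_2\,,
\nonumber\\
&&\int_x^1\!dy\,\frac{\ln(\yb/\xb)}{y}=-\Li_2(\xb)\,.
\end{eqnarray}
The only one in $Bw$ is $-\int_{\xb}^1dy\,\ln(\yb)/y=\Li_2(x)-\ell\ln x$.
We obtain
\begin{eqnarray}
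\label{eq:Aw}
Aw&=&w\Big(2+\ln x+\frac\ell2\Big)-\ln x-\ell-1\,,
\\
Bw&=&\frac{2\,\Li_2(x)}{x}-w\,(2\ln x+\xb+\ell)+\frac{1+\xb}{\xb}\ln x-1\,.
\nonumber
\end{eqnarray}
These satisfy $\langle1,Aw\rangle=\langle1,w\rangle$ and $\langle1,Bw\rangle=\langle1-w,w\rangle$,
as the symmetry of $A$ and $B$ requires.
The projections we need are standard integrals of weight at most three,
\begin{eqnarray}
\langle u\ln u,1\rangle=1\,,\quad\ \ &&\langle u\ln u,Aw\rangle=4\zeta_2+2\zeta_3-1\,,
\nonumber\\
\langle u\ln u,w\rangle=2\zeta_2\,,&&\langle u\ln u,Bw\rangle=6\zeta_3-10\zeta_2-1\,.
\end{eqnarray}
With $H^21=2C_FV+d\,(C_AAw-d\,Bw)$ they give
\begin{eqnarray}
M_1&=&2(C_F+d)\,,\qquad M_2=2M_1\,(C_F+\zeta_2d)\,,
\\
M_3&=&M_1\Big[4C_F^2+(12\zeta_2+4\zeta_3-2)\,C_Fd+(14\zeta_2-4\zeta_3)\,d^2\Big]\,.
\nonumber
\end{eqnarray}
The recursion~(\ref{eq:rec}) then yields
\begin{eqnarray}
\label{eq:Rn}
R_1&=&C_F\,,\qquad R_2=7C_F^2-4C_FC_A\,,
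\\
R_3&=&(29-16\zeta_2)\,C_F^3+(24\zeta_2-20)\,C_F^2C_A-8\zeta_2\,C_FC_A^2\,,
\nonumber\\
R_4&=&(119+80\zeta_2-96\zeta_3)\,C_F^4-(100+232\zeta_2-176\zeta_3)\,C_F^3C_A
\nonumber\\
&&+\,(8+208\zeta_2-96\zeta_3)\,C_F^2C_A^2-(56\zeta_2-16\zeta_3)\,C_FC_A^3\,.
\nonumber
\end{eqnarray}
Expanding $t$ in Eq.~(\ref{eq:t}), we find $\rho^{(n)}=r_nL^n+{\cal O}(L^{n-1})$ with
\begin{equation}
\label{eq:r123}
r_1=4R_1\,,\quad r_2=-2R_2-2\beta_0R_1\,,\quad
r_3=\tfrac23R_3+2\beta_0R_2+\tfrac43\beta_0^2R_1\,.
\end{equation}
The first two agree with Sec.~\ref{sec:corrections}.

To test $r_3$ we use the finite remainders $\F_i^f$ of Ref.~\cite{Fael},
in which the infrared poles are minimally subtracted at $\mu=m$.
Their coefficients in powers of $a_s$ obey
\begin{equation}
\label{eq:conv}
\F_2^{f,(n)}=\frac{m^2}{Q^2}\sum_{j=1}^n\rho^{(j)}\,\F_1^{f,(n-j)}\,.
\end{equation}
The known lower orders~\cite{Gluza,Lee} are $\F_1^{f,(1)}=C_F(-L^2+3L)+{\cal O}(L^0)$ and
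\begin{eqnarray}
\F_1^{f,(2)}&=&C_F^2\Big[\tfrac12L^4-3L^3+\big(\tfrac{17}2-2\zeta_2\big)L^2\Big]
+C_FC_A\Big[\tfrac{11}9L^3+\big(2\zeta_2-\tfrac{233}{18}\big)L^2\Big]
\nonumber\\
&&+\,C_FT_Fn_f\Big[-\tfrac49L^3+\tfrac{38}9L^2\Big]+{\cal O}(L)\,.
\end{eqnarray}
With Eqs.~(\ref{eq:rho2}) and~(\ref{eq:r123}), this fixes the $L^5$, $L^4$ and $L^3$ terms at three loops.
The first two agree with Eq.~(36) of Ref.~\cite{Fael}, which confirms the absence of double logarithms in $\rho^{(3)}$.
The coefficients of $-(\as/\pi)^3(m^2/Q^2)L^3$ compare as follows.
\begin{center}
\begin{tabular}{lll}
\hline
color factor & from Eq.~(\ref{eq:main}) & Ref.~\cite{Fael}\\
\hline
$C_F^3$ & $(38\zeta_2-19)/48=0.906406$ & $0.90641$\\
$C_F^2C_A$ & $113/144-3\zeta_2/8=0.167872$ & $0.16787$\\
$C_FC_A^2$ & $77/432+\zeta_2/12=0.315319$ & $0.31532$\\
$C_F^2T_Fn_h$ & $-4/9$ & $-0.44444$\\
$C_FC_AT_Fn_h$ & $1/27$ & $0.037037$\\
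\hline
\end{tabular}
\end{center}
The terms $C_FC_AT_Fn_l$, $C_FT_F^2n_l^2$ and $C_FT_F^2n_ln_h$ of $r_3$ agree with Ref.~\cite{Lee}.

At four loops we predict
\begin{equation}
\label{eq:r4}
r_4=-\tfrac16R_4-\beta_0R_3-\tfrac{11}6\beta_0^2R_2-\beta_0^3R_1\,,
\end{equation}
with the $R_n$ of Eq.~(\ref{eq:Rn}).
For $SU(3)$ this is
\begin{equation}
r_4=-401.35+195.28\,n_f-16.658\,n_f^2+0.39506\,n_f^3\,.
\end{equation}
The $\beta_0^3$ term belongs to the limit studied in Ref.~\cite{Grozin}.
All other quantities in Eq.~(\ref{eq:conv}) for $n=4$ are known from the three-loop calculations.
Eq.~(\ref{eq:r4}) therefore determines the four highest powers, $L^7$ to $L^4$, of the four-loop form factor $\F_2$.
The QED result follows for $C_A=0$ and $C_F=T_F=1$.

%
%
\section{The high-energy limit}
\label{sec:limit}

At finite $N_c$ we have not found a closed form for $M(s)$, but we can bound it to all orders.
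For $SU(N_c)$ and $s\ge0$,
\begin{equation}
\label{eq:bounds}
e^{-(C_A+d)s}\le M(s)\le e^{-C_As}\,,\qquad
M(s)\ge e^{-1-[C_A+(2\zeta_2-3)d]\,s}\,.
\end{equation}

To prove this, use Eq.~(\ref{eq:ident}) to write $H=V+{\cal L}$ with
\begin{equation}
({\cal L}f)(x)=\int_0^1\!dy\,\big(C_AW_A+d\,W_B\big)(x,y)\,\big[f(x)-f(y)\big]\,.
\end{equation}
Clearly $W_A\ge0$ and $d>0$.
Also $W_B\ge0$, because $xy\ge x+y-1$.
Thus $\langle f,{\cal L}f\rangle$ is a Dirichlet form with ${\cal L}1=0$.
It defines a Markov jump process $X_r$ with generator $-{\cal L}$ and stationary density $2\xb$~\cite{FOT}.
The Feynman--Kac formula gives
\begin{equation}
\label{eq:FK}
M(s)={\bf E}\Big[u(X_0)\,\exp\Big(-\int_0^s\!dr\,V(X_r)\Big)\Big]
\end{equation}
for the stationary process.
Since $w\ge1$, we have $V\ge C_A$, and with $\langle u,1\rangle=1$ the upper bound follows.
Jensen's inequality applied to Eq.~(\ref{eq:FK}) gives the last bound in~(\ref{eq:bounds}),
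because $\langle1,\ln u\rangle=-1$ and $\langle1,V\rangle=C_A+(2\zeta_2-3)d$.

For the remaining bound, absorb $u(X_0)$ into the measure, so that the process starts with density $2x$.
The mean of $w(X_0)$ is then $2\int_0^1dx\,\ell=2$.
By Jensen's inequality it suffices to show that the mean of $w(X_r)$ never exceeds $2$,
since then the mean of $V$ is at most $2C_F+2d=C_A+d$.
The derivative of the mean of $w(X_r)$ is minus the mean of ${\cal L}w$.
By Gronwall's lemma it is therefore enough to prove
\begin{equation}
\label{eq:drift}
{\cal L}w\ge\kappa\,(w-2)\qquad\mbox{for some constant }\kappa>0\,.
\end{equation}

The functions $w$ and $\ell$ are increasing.
Define $x_0$ by $w(x_0)=2$.
Since $w(3/4)<2$, we have $\ell_0\equiv\ell(x_0)=2x_0>3/2$.
The $W_A$ part of ${\cal L}w$ is $C_A(A-1)w$, and Eq.~(\ref{eq:Aw}) gives
\begin{equation}
(A-1)w-\frac{\ell_0}{2}(w-2)=(w-1)(1+\ln x)+\frac12(\ell-\ell_0)(w-2)\,.
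\end{equation}
The second term on the right is never negative, and the first is non-negative for $x\ge1/e$.
For $x<1/e$ one has $\ell<1/2$ and $w<5/4$, so the second term exceeds $3/8$.
In the same range $w-1\le x$, so the first term is at least $x(1+\ln x)\ge-e^{-2}$.
The right-hand side is therefore non-negative for all $x$.

For the $W_B$ part, the total jump rate is
\begin{equation}
\Gamma(x)=\int_0^1\!dy\,W_B(x,y)=1-\xb w=\sum_{j\ge1}\frac{x^j}{j(j+1)}\,,
\end{equation}
which is increasing.
By Eq.~(\ref{eq:W}), $W_B(x,y)/y$ is non-increasing in $y$.
The mean of the increasing function $w(y)$ with weight $W_B$ is thus at most its mean with weight $2y$, which is $2$.
Hence
\begin{equation}
\int_0^1\!dy\,W_B\,\big[w(x)-w(y)\big]\ge\Gamma(x)\,(w-2)\ge\Gamma(x_0)\,(w-2)\,.
\end{equation}
This proves Eq.~(\ref{eq:drift}) with $\kappa=C_A\ell_0/2+d\,\Gamma(x_0)$, and with it Eq.~(\ref{eq:bounds}).

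Inserting the bounds in Eq.~(\ref{eq:main}) for $N_c=3$, we obtain
\begin{equation}
\label{eq:su3}
1-\tfrac83\,e^{-3t}+\tfrac53\,e^{-4t}
\;\le\;\frac{Q^2\,\F_2}{4m^2\,\F_1}\;\le\;
1-4\,e^{-10t/3}+3\,e^{-4t}
\end{equation}
for the sum of all leading logarithms.
The bounds are close to each other.
At $t=0.1$, which for five flavors means $\as(m^2)/\as(Q^2)\approx2.15$, they give $0.566<\rho<0.580$.

For large $t$, Eq.~(\ref{eq:bounds}) confines $R$ between constant multiples of
$e^{-(2+2\zeta_2/3)t}$ and $e^{-3t}$.
So $G_E/G_M$ stays positive and vanishes like a power of $\as(Q^2)$,
with an exponent between $3/\beta_0$ and $3.097/\beta_0$.
Equivalently, the logarithmic growth of $\rho$ seen at fixed order saturates,
\begin{equation}
\F_2\;\to\;\frac{4m^2}{Q^2}\,\F_1\,.
\end{equation}

%
%
\section{Conclusions}
\label{sec:conclusions}

We have extended the high-energy exponentiation of the heavy-quark form factor from $\F_1$ to $\F_2$.
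The extension is possible because the helicity-flip amplitude has no hard vertex at leading power.
Soft-quark exchange then drops out, and $\F_2/\F_1$ obeys an ordinary renormalization-group equation,
in which a quark-gluon operator mixes with the quark mass.

The solution, Eq.~(\ref{eq:main}), sums the leading logarithms of this ratio for arbitrary color factors.
It reduces to two powers of the running coupling at large $N_c$,
and it is enclosed by the elementary bounds~(\ref{eq:su3}) for $SU(3)$.
It reproduces the two- and three-loop coefficients without any adjusted parameter,
and it gives a four-loop prediction that a direct calculation can test.

Like its leading-power counterpart, the factorization formula rests on the standard analysis of momentum regions.
The later results follow from it and from the published one-loop kernel.
The terms $\as^{n+1}L^n$ of the ratio are also governed by Eq.~(\ref{eq:fact}),
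but they require the two-loop kernel and have not been summed here.

%
%
\end{document}
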